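\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\barH}{\overline{\mathbf{H}}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\play}{\mathsf{play}}
\newcommand{\idle}{\mathsf{idle}}
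\newcommand{\won}{\mathsf{won}}
\newcommand{\lost}{\mathsf{lost}}
\newcommand{\flip}{\mathtt{f}}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{A Sch\"utzenberger Theorem for Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular language is first-order definable iff its syntactic monoid contains no nontrivial group. We establish the counterpart of this theorem of Sch\"utzenberger, McNaughton and Papert for probabilistic finite automata. Call a map $L\colon\Sigma^*\to[0,1]$ first-order definable if $L(w)$ is exactly the probability that a fixed first-order sentence holds in $w$ after independent coins have been tossed at all positions. We prove that the language of a probabilistic automaton is first-order definable iff its syntactic convex monoid embeds into a \emph{polytope monoid} containing no nontrivial group. More generally, for every variety $\bH$ of finite groups, polytope monoids with subgroups in $\bH$ recognize the same languages as finite monoids with subgroups in $\bH$ do via probabilistic morphisms. The key is an exact sampling theorem, which also gives a prime decomposition of polytope monoids in which every simple group is necessary. In contrast to the classical case, first-order definability is undecidable, even when the topological closure of the syntactic convex monoid is known to be group-free. Finally, we answer a question of Lenke, Milius, Urbat and Wi\ss mann by giving a probabilistic automaton whose syntactic convex monoid is not finitely presentable.
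\end{abstract}

\section{Introduction}

Finite monoids are useful in automata theory because the structure of a monoid tells us what is needed to describe the languages it recognizes. The model for all results of this kind is the theorem of Sch\"utzenberger~\cite{sch65} and McNaughton and Papert~\cite{mp71}: first-order logic defines exactly the languages of finite monoids without nontrivial subgroups. Solvable subgroups correspond in the same way to modular counting~\cite{stt95}, and the Krohn--Rhodes theorem~\cite{kr65} shows that the simple groups occurring in a monoid, together with flip-flops, suffice to build it.

For Rabin's probabilistic finite automata (PFAs)~\cite{rabin63}, algebraic recognizers were introduced by Lenke, Milius, Urbat and Wi\ss mann~\cite{lmuw25}. They showed that PFAs are as expressive as (1)~finite monoids with \emph{probabilistic morphisms}, and (2)~\emph{convex monoids} carried by a finitely generated convex set. They also associated a syntactic convex monoid $\Syn(L)$ to each probabilistic language $L$. The two kinds of recognizers have different merits. The first is close to logic, since it amounts to a classical recognizer that reads the input along with coin tosses. The second is close to the transition matrices and to $\Syn(L)$. However, the known passage from (2) to (1) ends in a full transformation monoid, so it retains no information about subgroups and does not lead to a characterization of first-order definability.

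In this paper, we show that the passage can be made without creating new groups. We work with \emph{polytope monoids}, that is, convex monoids carried by a polytope. A probabilistic language is \emph{first-order definable} if its value on a word is the probability that a fixed first-order sentence is true when the positions of the word are labelled by independent coin tosses. Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{The language $L$ of a PFA is first-order definable iff $\Syn(L)$ embeds into a polytope monoid without nontrivial subgroups.}
\end{quote}
The underlying equivalence of recognizers holds for every variety of finite groups. It rests on a \emph{sampling theorem} (Theorem~\ref{thm:sampling}): arbitrarily long products in a polytope monoid $K$ can be obtained, with no error, as the expected output of a finite monoid on random input, and the subgroups of that finite monoid can be kept within the variety generated by the subgroups of $K$.

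The sampling theorem yields a prime decomposition of polytope monoids that uses exactly the simple groups that cannot be avoided (Corollary~\ref{cor:prime}). It also has concrete consequences (Corollary~\ref{cor:examples}). Every PFA with strictly positive transition probabilities computes a first-order definable language, and $0.999^{|w|}\cdot L(w)$ is first-order definable for \emph{every} PFA-computable~$L$. Over a one-letter alphabet, a PFA-computable language is first-order definable iff its values converge.

One might hope for a simpler criterion, namely that $\Syn(L)$ or its topological closure contains no nontrivial group. We show that this is not sufficient. In fact, first-order definability is undecidable even among the PFAs that satisfy it (Theorem~\ref{thm:undec}), so no characterization of this class can be effective. We also settle the open problem stated in~\cite[Sec.~3.5]{lmuw25}: the syntactic convex monoid of a PFA-computable language need not be finitely presentable (Theorem~\ref{thm:fp}).

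\subparagraph{Related Work.}
Our logic is a first-order version of Weidner's probabilistic monadic second-order logic~\cite{weidner12}, which captures all PFAs. We know of no earlier algebraic characterization of it. The closest results are the decomposition theorems of Maler~\cite{maler95} and of Carlsson and Yu~\cite{cy15}. They write stochastic matrices as mixtures of deterministic maps and apply the Krohn--Rhodes theorem to these maps. The groups obtained in this way can be superfluous, however the mixtures are chosen (Example~\ref{ex:triangle}). Droste and Gastin~\cite{dg19} relate weighted first-order logic to weighted automata whose underlying nondeterministic automaton is aperiodic, and ten Cate and Gastin~\cite{tcg26} give a temporal logic for that setting. Their notion is different: over the nonnegative reals it forces the support of a language to be star-free, while ours does not (Example~\ref{ex:even}).

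Our proofs borrow several known ideas. The induction using local divisors follows proofs of the classical theorems~\cite{wilke99,dks12}, and our treatment of blocks is close to the Rees products in~\cite{dw16}. Lemma~\ref{lem:near} combines Doeblin's splitting of a Markov kernel with a renumbering device of the kind used to evaluate infixes in~\cite{colcombet07,bp11}. The use of invariant polyhedra goes back to Heller~\cite{heller65}. The undecidability proof uses competing rounds in the manner of Freivalds~\cite{freivalds81} and Gimbert and Oualhadj~\cite{go10}; see Monniaux~\cite{monniaux26} for a related undecidability result on polyhedral invariants of programs.

\section{First-Order Definability of Regular Languages}\label{sec:regular}

We begin with the classical theorem, and with a closure property of regular languages on which all later constructions are based.

\begin{notn}
Alphabets are finite, and $\varepsilon$ is the empty word. The word $w|_B$ arises from $w$ by erasing the letters outside $B$. A \emph{subgroup} of a monoid is a subsemigroup that is a group; its identity may be any idempotent. A monoid is \emph{aperiodic} if all its subgroups are trivial. Throughout, $\bH$ is a \emph{variety of finite groups}, that is, a class closed under subgroups, quotients and finite products. We write $\barH$ for the class of finite monoids whose subgroups all lie in $\bH$. It is closed under submonoids, quotients and finite products. A map from $\Sigma^*$ to a set is \emph{$\bH$-regular} if it factorizes through a morphism from $\Sigma^*$ to a monoid in $\barH$.
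\end{notn}

First-order sentences over $\Sigma$ speak about the positions of a word, using the order $<$ and one unary predicate for each letter.

\begin{theorem}[\cite{sch65,mp71}]\label{thm:classical}
A subset of $\Sigma^*$ is defined by a first-order sentence iff it is recognized by a finite aperiodic monoid.
\end{theorem}

\subparagraph{Blocks.}
A \emph{cut relation} is a set $C\subseteq\Sigma\times\Sigma$. Cutting a word $w$ between all adjacent letters $a,b$ with $(a,b)\in C$ gives a factorization $w=u_1\cdots u_k$ into \emph{blocks}. The empty word has the single block $\varepsilon$. We call $u_2,\dots,u_{k-1}$ the \emph{inner} blocks. Whenever a cut relation has been fixed, the symbols $k,u_1,\dots,u_k$ refer to this factorization. Evaluating the blocks in one monoid and passing the results to another one creates no new groups:

\begin{lemma}\label{lem:blocks}
Let $\Phi\colon\Sigma^*\to\Gamma$ and $\Psi\colon\Gamma^*\to X$ be $\bH$-regular, where $\Gamma$ is finite, and fix a cut relation. Then the following are $\bH$-regular maps of $w\in\Sigma^*$:
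\begin{enumerate}[(1)]
\item the first letter of $w$, the last letter of $w$, and $\min(k,2)$;
\item $\Phi(u_1)$, $\Phi(u_k)$ and $\Psi(\Phi(u_2)\cdots\Phi(u_{k-1}))$;
\item $\Phi(w')$, where $w'$ is $w$ without its first letter, and likewise for the last letter.
\end{enumerate}
\end{lemma}

Proofs that are not given in the main text can be found in Appendix~\ref{app:proofs}.

\section{Probabilistic Languages and Polytope Monoids}\label{sec:prob}

Next we recall the recognizers of Lenke et al.~\cite{lmuw25}, introduce the logic, and collect some basic facts about polytope monoids.

\subsection{Probabilistic Automata and First-Order Logic}

A \emph{probabilistic language} is a map $L\colon\Sigma^*\to[0,1]$. A \emph{PFA} with finite state set $Q$ is given by an initial distribution $\iota$ (a row vector), stochastic matrices $M_a$ for $a\in\Sigma$, and a column vector $o\in[0,1]^Q$. It computes the language $w\mapsto\iota M_wo$, where $M_{a_1\cdots a_n}=M_{a_1}\cdots M_{a_n}$.

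Let $\D X$ be the set of finitely supported probability distributions on $X$. We identify $x\in X$ with its Dirac distribution. If $N$ is a monoid, then so is $\D N$ under convolution. The monoid $N$ \emph{probabilistically recognizes} $L$ if there are a monoid morphism $h\colon\Sigma^*\to\D N$ and a map $p\colon N\to[0,1]$ with
\begin{equation}\label{eq:rec}
\textstyle L(w)=\sum_{m\in N}h(w)(m)\cdot p(m)\qquad\text{for all }w\in\Sigma^*.
\end{equation}
Finite monoids probabilistically recognize exactly the PFA-computable languages~\cite[Thm.~3.10]{lmuw25}.

Given a finite probability space $\Omega$ and a word $w=a_1\cdots a_n$, we write $w\otimes\omega$ for the random word $(a_1,\omega_1)\cdots(a_n,\omega_n)$, where the $\omega_i$ are drawn independently from $\Omega$.

\begin{defn}\label{def:fo}
A probabilistic language $L$ is \emph{first-order definable} if there are a finite probability space $\Omega$ and a first-order sentence $\varphi$ over $\Sigma\times\Omega$ such that
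\[ L(w)=\Pr[\,w\otimes\omega\models\varphi\,]\qquad\text{for all nonempty }w\in\Sigma^*. \]
\end{defn}

Equivalently, one tosses a fixed number of biased coins at every position. If $\varphi$ may be a monadic second-order sentence, one obtains all PFA-computable languages; this is in essence Weidner's theorem~\cite{weidner12}.

\begin{expl}\label{ex:even}
For $0<\theta\le1$, let $L_\theta(a^n)$ be $\theta^n$ if $n$ is even, and $0$ otherwise. The language $L_{1/2}$ is first-order definable: toss fair coins and state that they spell a word in $(01)^*$. We shall see that $L_\theta$ is first-order definable iff $\theta<1$.
\end{expl}

\subsection{Polytope Monoids}

A \emph{convex monoid} is a convex set with a monoid structure whose multiplication is affine in each argument. It \emph{recognizes} $L$ if $L(w)=p(h(w))$ for a monoid morphism $h$ from $\Sigma^*$ and an affine map $p$ to $[0,1]$.

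\begin{defn}
A \emph{polytope monoid} is a convex monoid whose underlying convex set is a polytope, i.e.\ the convex hull of finitely many points of a real vector space. A polytope monoid $K$ \emph{divides} $K'$ if it is the image of a polytope submonoid of $K'$ under an affine monoid morphism.
\end{defn}

In the terminology of~\cite{lmuw25}, these are the cancellative fg-carried convex monoids. Examples are the monoid of all stochastic $Q\times Q$-matrices, and $\D N$ for finite $N$. Polytope monoids recognize exactly the PFA-computable languages: every such language is recognized by stochastic matrices, and the converse follows from~\cite[Thm.~3.18]{lmuw25}.

\begin{rem}\label{rem:algebra}
We always place a polytope monoid $K$ in a vector space $\A_K$ that it spans, in such a way that some linear form $\sigma$ is equal to $1$ on $K$. Affine maps on $K$ then extend uniquely to linear maps on $\A_K$, and the multiplication extends to make $\A_K$ an algebra of dimension $\dim K+1$. For every submonoid $S\subseteq K$, the intersection $K\cap\aff S$ with the affine hull of $S$ is again a polytope monoid.
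\end{rem}

\begin{expl}\label{ex:triangle}
Let $N=\{1,s,z\}$, where $s^2=1$ and $z$ is absorbing. For $0<\theta<1$ put $c=\theta s+(1-\theta)z\in\D N$. Since $c^2=\theta^2\cdot1+(1-\theta^2)z$, the triangle $\conv\{1,c,z\}$ is a polytope monoid. It recognizes $L_\theta$ via $a\mapsto c$, and it is aperiodic because the powers of each element other than $1$ tend to $z$. Now view multiplication by $c$ as a stochastic matrix on $N$. For $\theta>\frac12$, every way of writing it as a mixture of maps $N\to N$ involves a map that swaps $1$ and $s$. Thus no such mixture gives an aperiodic finite recognizer.
\end{expl}

The following facts are standard in the theory of compact semigroups and of measures on them~\cite{numakura52,hm11}. We include their short proofs in the appendix.

\begin{lemma}\label{lem:compact}
Let $K$ be a polytope monoid.
\begin{enumerate}[(1)]
\item Every subgroup of $K$ is finite.
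\item For every $c\in K$, the sequence $(c^n)$ has an idempotent cluster point $e$. The element $g=ce=ec$ generates a subgroup with identity $e$, and $(c-g)^n\to0$ exponentially fast. In particular, $K$ is aperiodic iff $(c^n)$ converges for all $c\in K$.
\item If $S\to T$ is a continuous surjective morphism of compact semigroups, then every finite subgroup of $T$ is a quotient of a subgroup of $S$.
\item If $N$ is a finite monoid, then every subgroup of $\D N$ is a quotient of a subgroup of $N$.
\end{enumerate}
\end{lemma}

We shall also use that a polytope looks like a cone near each of its points. This fails for general compact convex sets.

\begin{lemma}\label{lem:cone}
For every point $s$ of a polytope $K$ there is $\delta>0$ such that $s+\lambda(z-s)\in K$ whenever $z\in K$, $\lambda\ge0$ and $\lambda\|z-s\|<\delta$. In particular, $(1-q)s+qK$ is a neighbourhood of $s$ in $K$ for all $0<q\le1$.
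\end{lemma}

\begin{proof}
The polytope is defined by finitely many affine inequalities. Those that are tight at $s$ hold on the whole ray from $s$ through $z$, and the others hold near $s$. For the last claim take $\lambda=1/q$.
\end{proof}

\subsection{Syntactic Convex Monoids}

Extend a probabilistic language $L$ linearly to the algebra $\R\langle\Sigma\rangle$ of formal linear combinations of words, which contains $\D\Sigma^*$. The \emph{syntactic convex monoid} $\Syn(L)$ is the quotient of $\D\Sigma^*$ by the congruence
\[ d\approx_Ld'\quad\text{iff}\quad L(xdy)=L(xd'y)\text{ for all }x,y\in\Sigma^*; \]
see~\cite[Thm.~3.21]{lmuw25}. Let $\sigma(z)$ be the sum of the coefficients of $z\in\R\langle\Sigma\rangle$, and let $\A_L$ be the quotient of $\R\langle\Sigma\rangle$ by the ideal
\[ I_L=\{z\mid\sigma(z)=0\text{ and }L(xzy)=0\text{ for all }x,y\in\Sigma^*\}. \]
Then $\Syn(L)$ is the image of $\D\Sigma^*$ in $\A_L$, and both $\sigma$ and $L$ induce linear forms on $\A_L$. In general $\Syn(L)$ is not a polytope~\cite[Ex.~3.24]{lmuw25}, but every recognizer gives a polytope around it.

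\begin{lemma}\label{lem:syn}
If a polytope monoid $K$ recognizes $L$, then there is a polytope monoid $\widehat K$ dividing $K$ such that $\Syn(L)\subseteq\widehat K\subseteq\A_L$ and $L(\widehat K)\subseteq[0,1]$.
\end{lemma}

\begin{proof}
Let $K$ recognize $L$ via $h$ and $p$, and put $K'=K\cap\aff h(\Sigma^*)$. The linear extension $\R\langle\Sigma\rangle\to\A_{K'}$ of $h$ is surjective. Both $\sigma$ and $L$ factorize through it, so its kernel lies in $I_L$. This gives an algebra morphism $\A_{K'}\to\A_L$ whose composite with $L$ extends $p$. Let $\widehat K$ be the image of $K'$.
\end{proof}

\section{First-Order Definability of Probabilistic Languages}\label{sec:main}

This section contains the main results. We first set up a small calculus of maps that finite monoids compute in expectation. We then use it to compute products in polytope monoids, and derive the characterization of first-order definability.

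\subsection{Samplable Maps}

\begin{defn}
Let $K$ be a polytope and $S\subseteq K$. A map $F\colon\Sigma^*\to K$ is \emph{$\bH$-samplable in $S$} if there are a finite probability space $\Omega$ and an $\bH$-regular map $\Phi\colon(\Sigma\times\Omega)^*\to S$ with
\[ F(w)=\E\,\Phi(w\otimes\omega)\qquad\text{for all }w\in\Sigma^*. \]
We omit ``in $S$'' if $S=K$, and we drop the prefix $\bH$ from ``samplable'' and ``regular'' when it is understood.
\end{defn}

\begin{rem}\label{rem:samplable}
Equivalently, $F$ has the form~\eqref{eq:rec} for some $N\in\barH$, some morphism $h\colon\Sigma^*\to\D N$ and some $p\colon N\to S$. Indeed, if $\Phi(v)=p(\alpha(v))$ for a morphism $\alpha$ onto $N$, let $h(a)$ be the distribution of $\alpha(a,\omega)$. Conversely, equip $\Omega=N^\Sigma$ with the product of the distributions $h(a)$ and put $\alpha(a,\omega)=\omega(a)$.
\end{rem}

\begin{defn}
Let $K$ be a polytope monoid. We regard a finite subset $\Sigma\subseteq K$ as an alphabet and write $\ev{w}\in K$ for the product of the letters of $w\in\Sigma^*$. A set $S\subseteq K$ is \emph{good} if $\ev{-}\colon\Sigma^*\to K$ is samplable for every finite $\Sigma\subseteq S$.
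\end{defn}

\begin{lemma}\label{lem:closure}
Regular maps into a polytope are samplable, and the following closure properties hold.
\begin{enumerate}[(1)]
\item \emph{Random substitution.} If $F\colon\Delta^*\to K$ is samplable in $S$ and $\kappa\colon\Sigma^*\to\D\Delta^*$ is a monoid morphism, then $w\mapsto\sum_v\kappa(w)(v)\cdot F(v)$ is samplable in $S$.
\item \emph{Combination by cases.} Let $F_i\colon\Sigma^*\to K_i$ be samplable for $1\le i\le n$, let $\Theta\colon\Sigma^*\to J$ be regular, and let $\theta_j\colon K_1\times\dots\times K_n\to K$ $(j\in J)$ be affine in each argument, with image in $S$. Then $w\mapsto\theta_{\Theta(w)}(F_1(w),\dots,F_n(w))$ is samplable in $S$.
\item \emph{Restriction.} If $F$ is samplable in $S$, then so are $w\mapsto F(u_1)$ and $w\mapsto F(u_k)$, for every cut relation, and so are the maps that delete the first or the last letter before applying $F$.
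\item \emph{Inner blocks.} If $K$ is a polytope monoid and $F\colon\Sigma^*\to K$ is samplable in a good set, then $w\mapsto F(u_2)\cdots F(u_{k-1})$ is samplable, for every cut relation.
\end{enumerate}
\end{lemma}

Item (1) includes precomposition with ordinary morphisms such as $w\mapsto w|_B$. Item (2) includes pointwise products of samplable maps into a polytope monoid.

\subsection{Sampling Products in Polytope Monoids}

\begin{theorem}[Sampling]\label{thm:sampling}
Let $K$ be a polytope monoid whose subgroups lie in $\bH$. Then every monoid morphism $\Sigma^*\to K$ is $\bH$-samplable.
\end{theorem}

By Lemma~\ref{lem:closure}(1), this amounts to saying that $K$ is good. The proof is by induction on $\dim K$, and the case $\dim K=0$ is trivial.

\begin{assumption}
In this subsection, $K$ is a polytope monoid of positive dimension with subgroups in $\bH$, and Theorem~\ref{thm:sampling} holds in all smaller dimensions.
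\end{assumption}

For $x\in K$, let $\nu(x)$ be the absolute value of the determinant of the map $y\mapsto yx$ on $\A_K$. The map $\nu$ is continuous and multiplicative. Right multiplication by $x$ sends the convex body $\conv(K\cup\{0\})$ into itself, so $\nu(x)\le1$. If $\nu(x)=1$, the image has full volume and is therefore the whole body. Then $yx=1$ for some $y\in K$, and $x$ belongs to the group $U$ of units of $K$. Conversely, $\nu=1$ on $U$. The sets
\[ K_{\le t}=\{x\in K\mid\nu(x)\le t\}\qquad(0\le t<1) \]
thus form a chain of ideals with union $K\setminus U$.

We climb this chain in four steps. For $t=0$ we reduce the dimension. For small $t$, each letter can be replaced by an element of $K_{\le0}$ with high probability. This lets us treat powers of a single element, which in turn lets us pass from $t^2$ to $t$.

\begin{lemma}\label{lem:singular}
The set $K_{\le0}$ is good.
\end{lemma}

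\begin{proof}
For $c\in K_{\le0}$ consider the \emph{local divisor} $K^{(c)}=Kc\cap cK$, with multiplication
\[ xc*cy=xcy. \]
This operation is well defined and associative, its neutral element is $c$, and it is affine in each argument. As an intersection of two polytopes, $K^{(c)}$ is therefore a polytope monoid. Since $\nu(c)=0$, we have $\dim K^{(c)}\le\dim Kc<\dim K$. Moreover, $x\mapsto cx$ is a continuous morphism from the compact monoid $\{x\in K\mid cx\in Kc\}$ onto $K^{(c)}$. By Lemma~\ref{lem:compact}(1,3), the subgroups of $K^{(c)}$ lie in $\bH$. Hence $(K^{(c)},*)$ is good.

We now show by induction on $|\Sigma|$ that each finite $\Sigma\subseteq K_{\le0}$ is good. The empty set is good. Let $c\in\Sigma$ and $B=\Sigma\setminus\{c\}$, so that $E(u)=\ev{u|_B}$ is samplable. Cut after every $c$. The value $\ev{u}$ of a block is $E(u)c$ if $u$ ends in $c$, and $E(u)$ otherwise. Thus $w\mapsto\ev{u_k}$ is samplable, and it equals $\ev{w}$ if $k=1$. For $k\ge2$ we have
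\[ \ev{w}=E(u_1)\cdot\big(cE(u_2)c*\dots*cE(u_{k-1})c\big)\cdot\ev{u_k}, \]
where the empty $*$-product is $c$. The middle factor is samplable by Lemma~\ref{lem:closure}(4), applied to $K^{(c)}$. Lemma~\ref{lem:closure}(2,3) completes the proof.
\end{proof}

In the next step, the letters that are not replaced by elements of $K_{\le0}$ form runs of unbounded length, and their products still have to be computed. We arrange that a run continues precisely as long as the random labels happen to spell out a certificate of its product.

\begin{lemma}\label{lem:near}
The set $K_{\le t_0}$ is good for some $t_0>0$.
\end{lemma}

\begin{proof}
Choose a finite set $V$ with $1\in V$ and $\conv V=K$. Put $n=|V|$ and $q=1/n!$. By Lemma~\ref{lem:cone}, the set $(1-q)K_{\le0}+qK$ is a neighbourhood of $K_{\le0}$ in $K$. By compactness it contains $K_{\le t_0}$ for some $t_0>0$. Let $\Sigma\subseteq K_{\le t_0}$ be finite, and write each $a\in\Sigma$ as
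\[ a=(1-q)s_a+qy_a\qquad\text{with }s_a\in K_{\le0},\ y_a\in K. \]
Each $vy_a$ with $v\in V$ is a convex combination of elements of $V$. Hence there is a distribution $\mu_a$ on maps $f\colon V\to V$ such that $\E f(v)=vy_a$ for all $v\in V$.

\emph{Certificates.} Let $\Pi$ be the set of bijections $V\to\{1,\dots,n\}$. For $\pi\in\Pi$ and $f\colon V\to V$, fix some $\pi^f\in\Pi$ with
\[ \pi^f(f(v))\le\pi(v)\qquad\text{for all }v\in V. \]
To find one, list $f(\pi^{-1}(1)),\dots,f(\pi^{-1}(n))$, keep only first occurrences, and append the missing elements of $V$. Let $\Delta=\Sigma\times V^V\times\Pi$. To the letter $(a,f,\pi)$ we attach the map $\hat f=\pi^f\circ f\circ\pi^{-1}$ on $\{1,\dots,n\}$. It satisfies $\hat f(j)\le j$ for all $j$, and the maps with this property form an aperiodic monoid.

Cut between $(a,f,\pi)$ and $(a',f',\pi')$ iff $\pi'\ne\pi^f$. For a block $u=(a_1,f_1,\pi_1)\cdots(a_l,f_l,\pi_l)$ put $a(u)=a_1$ and $R(u)=(f_l\circ\dots\circ f_2)(1)\in V$. Since $\pi_{i+1}=\pi_i^{f_i}$ within a block,
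\[ R(u)=\big((\pi_l^{f_l})^{-1}\circ\hat f_l\circ\dots\circ\hat f_2\circ\pi_1^{f_1}\big)(1). \]
The right-hand side makes sense for all nonempty $u\in\Delta^*$ and is regular by Lemma~\ref{lem:blocks}. So $u\mapsto s_{a(u)}R(u)$ agrees on nonempty blocks with a regular map into the good set $K_{\le0}$. By Lemma~\ref{lem:closure}(2--4), the map $G\colon\Delta^*\to K$ given by $G(\varepsilon)=1$ and
\[ G(u_1\cdots u_k)=a(u_1)R(u_1)\cdot s_{a(u_2)}R(u_2)\cdots s_{a(u_k)}R(u_k) \]
is samplable.

\emph{Expectation.} Given $w=a_1\cdots a_m\in\Sigma^+$, draw $f_i$ from $\mu_{a_i}$ and $\pi_i$ uniformly from $\Pi$, all independently. Conditionally on all the maps $f_j$ and on $\pi_1,\dots,\pi_{i-1}$, the event $\pi_i=\pi_{i-1}^{f_{i-1}}$ has probability $q$. Hence the cuts occur independently with probability $1-q$, and the set of cuts is independent of the maps $f_j$. Now condition on the set of cuts. The values $R(u_j)$ are then independent, and a block occupying the positions $i,\dots,l$ has $\E R=y_{a_{i+1}}\cdots y_{a_l}$. So the conditional expectation of $G$ is $a_1z_2\cdots z_m$, where $z_i=s_{a_i}$ if there is a cut just before position $i$, and $z_i=y_{a_i}$ otherwise. Averaging over the cuts gives
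\[ \E\,G=a_1\prod_{i=2}^m\big((1-q)s_{a_i}+qy_{a_i}\big)=\ev{w}. \]
By Lemma~\ref{lem:closure}(1), the map $\ev{-}$ is samplable.
\end{proof}

To compute $c^n$, we would like to group the letters into factors of length $m$ and apply the previous lemma to $c^m$. This requires counting modulo $m$. Instead, we wait for the unlikely event that the coins mark every $m$th position, and we amplify the output on that event.

\begin{lemma}\label{lem:single}
The set $\{c\}$ is good for every $c\in K$.
\end{lemma}

\begin{proof}
If $c\in U$, then $\ev{-}$ is regular. Let $c\notin U$, take $e$ and $g$ as in Lemma~\ref{lem:compact}(2), and put $b=c-g$. Then $\nu(e)=0$ and $eb=be=0$, so $c^n=g^n+b^n$ for $n\ge1$. Let $m\ge2$ be a multiple of the order of $g$. Put
\[ \rho=1-\tfrac1m,\qquad\lambda=\frac1{\rho^{m-1}(1-\rho)},\qquad x=e+\lambda b^m,\qquad y_r=g^r+\rho^{-r}b^r\quad(m\le r<2m). \]
We have $\lambda\le3m$ and $\rho^{-r}\le16$, while $b^m=c^m-e$ and $b^r=c^r-g^r$ are exponentially small in $m$. Apply Lemma~\ref{lem:cone} at the finitely many powers of $g$. It shows that we can fix $m$ so large that $x$ and all $y_r$ lie in $K$ and $\nu(x)\le t_0$. By Lemma~\ref{lem:near}, the set $\{x\}$ is good.

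Define $G\colon\{0,1\}^*\to K$ by
\[ G(z)=\begin{cases}
c^{|z|}&\text{if }|z|<m,\\
x^jy_r&\text{if }z=(0^{m-1}1)^j0^r\text{ with }j\ge0\text{ and }m\le r<2m,\\
g^{|z|}&\text{otherwise.}
\end{cases} \]
The languages $(0^{m-1}1)^*0^r$ are defined by first-order sentences, so the case distinction is regular. In the second case $j$ is the number of letters $1$ in $z$, so $x^j$ is samplable. The map $z\mapsto g^{|z|}$ is regular because $g$ generates a group in $\bH$. Hence $G$ is samplable.

Let $z$ consist of $n$ independent bits, each equal to $0$ with probability $\rho$. For $n<m$ we have $\E\,G(z)=c^n$. For $n\ge m$ there is exactly one way of writing $n=jm+r$ with $j\ge0$ and $m\le r<2m$. The second case then has probability $P=\lambda^{-j}\rho^r$, and $x^jy_r=g^n+P^{-1}b^n$. Therefore
\[ \E\,G(z)=P\cdot(g^n+P^{-1}b^n)+(1-P)\cdot g^n=c^n, \]
and Lemma~\ref{lem:closure}(1) applies.
\end{proof}

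\begin{lemma}\label{lem:square}
If $K_{\le t^2}$ is good, then so is $K_{\le t}$.
\end{lemma}

\begin{proof}
We use induction on the size of a finite set $\Sigma\subseteq K_{\le t}$. Let $c\in\Sigma$ and $B=\Sigma\setminus\{c\}$. By induction and Lemma~\ref{lem:single}, the map $E(u)=\ev{u|_B}\cdot\ev{u|_{\{c\}}}$ is samplable. It agrees with $\ev{-}$ on $B^*c^*$. Define $F(au'a')=aE(u')a'$ for $a,a'\in\Sigma$ and $u'\in\Sigma^*$, and $F(u)=c^2$ for $|u|<2$. By Lemma~\ref{lem:closure}(2,3), the map $F$ is samplable in $K_{\le t^2}$.

Use the cut relation $\{c\}\times B$. All blocks lie in $B^*c^*$, and the inner ones lie in $B^+c^+$. Hence $\ev{w}=E(w)$ if $k=1$, and otherwise
\[ \ev{w}=E(u_1)\cdot F(u_2)\cdots F(u_{k-1})\cdot E(u_k). \]
This is samplable by Lemma~\ref{lem:closure}(2--4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
For every $t<1$ we have $t^{2^j}\le t_0$ for some $j$, so $K_{\le t}$ is good by Lemmas~\ref{lem:near} and~\ref{lem:square}. Thus $K\setminus U$ is good. Given a finite set $\Sigma\subseteq K$, cut before every letter outside $U$. A block $u$ has the value $a\cdot\ev{u|_U}$ if it starts with a letter $a\notin U$, and $\ev{u|_U}$ otherwise. This is a regular map of $u$ because $U\in\bH$. On inner blocks it agrees with a regular map into $K\setminus U$. By Lemma~\ref{lem:closure}(2--4), the product $\ev{w}=\ev{u_1}\cdots\ev{u_k}$ is samplable.
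\end{proof}

\subsection{Recognizing Probabilistic Languages with Prescribed Groups}

We can now prove the probabilistic counterpart of Theorem~\ref{thm:classical}.

\begin{theorem}\label{thm:main}
For every probabilistic language $L$ and every variety $\bH$ of finite groups, the following are equivalent:
\begin{enumerate}[(1)]
\item Some finite monoid with subgroups in $\bH$ probabilistically recognizes $L$.
\item Some polytope monoid with subgroups in $\bH$ recognizes $L$.
\item $L$ is PFA-computable, and $\Syn(L)$ embeds as a convex monoid into a polytope monoid with subgroups in $\bH$.
\end{enumerate}
If $\bH$ is the variety of trivial groups, a further equivalent statement is:
\begin{enumerate}[(1),start=4]
\item $L$ is first-order definable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) If $N$ probabilistically recognizes $L$, then $\D N$ recognizes $L$. Apply Lemma~\ref{lem:compact}(4).

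\smallskip\noindent(2)$\Rightarrow$(1) Let $L(w)=p(h(w))$ with $p$ affine. The morphism $h$ is samplable by Theorem~\ref{thm:sampling}, and hence so is $L$. By Remark~\ref{rem:samplable}, this is statement (1).

\smallskip\noindent(2)$\Rightarrow$(3) The language is PFA-computable since a polytope monoid recognizes it. The monoid $\widehat K$ of Lemma~\ref{lem:syn} contains $\Syn(L)$, and its subgroups lie in $\bH$ by Lemma~\ref{lem:compact}(1,3).

\smallskip\noindent(3)$\Rightarrow$(2) Lemma~\ref{lem:syn}, applied to a monoid of stochastic matrices, gives a polytope monoid $\widehat K$ with $\Syn(L)\subseteq\widehat K\subseteq\A_L$ and $L(\widehat K)\subseteq[0,1]$. The given embedding $\Syn(L)\to K$ extends linearly to an injective algebra morphism $j\colon\A_L\to\A_K$. Then $\widehat K\cap j^{-1}(K)$ is a polytope monoid. It recognizes $L$ because it lies between $\Syn(L)$ and $\widehat K$, and its subgroups lie in $\bH$ because it embeds into $K$.

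\smallskip\noindent Now let $\bH$ be trivial. By Remark~\ref{rem:samplable}, statement (1) says that $L$ is samplable.

\smallskip\noindent(4)$\Rightarrow$(1) The truth value of a first-order sentence is regular by Theorem~\ref{thm:classical}. It remains regular if its value on the empty word is changed to $L(\varepsilon)$.

\smallskip\noindent(1)$\Rightarrow$(4) Let $L(w)=\E\,\Phi(w\otimes\omega)$. The map $\Phi$ takes finitely many values $r\in[0,1]$, and each set $\Phi^{-1}(r)$ is defined by a first-order sentence $\varphi_r$. For each $r$, toss at every position a further coin that shows $1$ with probability $r$. Then $L$ is defined by the sentence saying that, for some $r$, the sentence $\varphi_r$ holds and the coin for $r$ at the last position shows $1$.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item Among PFA-computable languages, first-order definability depends only on the isomorphism type of $\Syn(L)$.
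\item If $L$ is first-order definable, then $L(xw^ny)$ converges for all words $x,w,y$, by Lemma~\ref{lem:compact}(2). So a regular language, viewed as a map to $\{0,1\}$, satisfies Definition~\ref{def:fo} iff it is first-order definable in the classical sense. Together with Example~\ref{ex:triangle}, this proves the claim in Example~\ref{ex:even}.
\item First-order logic with modular quantifiers defines exactly the languages recognized by finite monoids with solvable subgroups~\cite{stt95}. Using this in place of Theorem~\ref{thm:classical}, the same proof shows that (1)--(3) for the variety of solvable groups characterize the probabilistic languages definable in that logic.
\end{enumerate}
\end{rem}

\subsection{Applications}

The sampling theorem can be restated as a structure theorem that does not mention languages.

\begin{theorem}\label{thm:division}
A polytope monoid $K$ divides $\D N$ for some $N\in\barH$ iff all subgroups of $K$ lie in $\bH$.
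\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:compact}. Conversely, let $\Sigma$ be the set of vertices of $K$. Theorem~\ref{thm:sampling} and Remark~\ref{rem:samplable} give $N\in\barH$, a morphism $h\colon\Sigma^*\to\D N$ and an affine map $p\colon\D N\to K$ with $p(h(w))=\ev{w}$. The map $p$ is a monoid morphism on $h(\Sigma^*)$, hence also on the polytope monoid $\D N\cap\aff h(\Sigma^*)$. The image of this monoid is convex and contains $\Sigma$, so it is $K$.
\end{proof}

The Krohn--Rhodes theorem~\cite{kr65} states that every finite monoid $N$ divides an iterated wreath product of three-element flip-flop monoids and of simple groups dividing $N$. It also states that a simple group dividing a wreath product or a direct product divides one of the factors.

\begin{corollary}[Prime decomposition]\label{cor:prime}
Let $K$ be a polytope monoid, and let $\mathcal P$ consist of the simple quotients of subgroups of $K$. Then $K$ divides $\D W$ for an iterated wreath product $W$ of flip-flop monoids and groups in $\mathcal P$. Whenever $K$ divides $\D W$ for an iterated wreath product $W$ of finite monoids, every group in $\mathcal P$ divides a factor of $W$.
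\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:division} to the variety generated by the subgroups of $K$. All simple groups in this variety belong to $\mathcal P$. So the resulting monoid $N$ divides a wreath product $W$ of the required form, and then $\D N$ and $K$ divide $\D W$. For the second claim, every group in $\mathcal P$ divides $W$ by Lemma~\ref{lem:compact}(3,4).
\end{proof}

Aperiodic polytope monoids are easy to find for automata that gradually forget their past.

\begin{proposition}\label{prop:forget}
Let $S$ be a polytope monoid, let $Z=\{r\in S\mid xr=r\text{ for all }x\in S\}$, and let $h\colon\Sigma^*\to S$ be a morphism. Suppose that there are $m\ge1$ and $0<\delta\le1$ with $h(w)\in\delta Z+(1-\delta)S$ for all $w$ of length $m$. Then $h(\Sigma^*)$ lies in an aperiodic polytope submonoid of $S$.
\end{proposition}

\begin{proof}
The set $Z$ is a polytope and an ideal of $S$, and hence so is $I=\delta Z+(1-\delta)S$. Thus $K=\conv(I\cup\{h(w)\mid|w|<m\})$ is a polytope monoid containing $h(\Sigma^*)$. Let $x\in K\setminus\{1\}$. It is a convex combination giving positive weight to an element whose $m$th power lies in $I$. Hence $x^m=\lambda r+(1-\lambda)z$ with $\lambda>0$, $r\in Z$ and $z\in S$. For all $y,y'\in S$ it follows that
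\[ (y-y')x^{mn}=(1-\lambda)^n(y-y')z^n\longrightarrow0. \]
If $x$ lies in a subgroup with identity $e$, take $y=x$ and $y'=e$, and let $n$ run through the multiples of the order of $x$. This gives $x=e$.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $L$ be computed by a PFA with matrices $M_a$.
\begin{enumerate}[(1)]
\item If, for some $m\ge1$, each $M_w$ with $|w|=m$ has a strictly positive column, then $L$ is first-order definable.
\item For every $0<\theta<1$, the language $w\mapsto\theta^{|w|}L(w)$ is first-order definable.
\item If $\Sigma=\{a\}$, then $L$ is first-order definable iff the sequence $L(a^n)$ converges.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition~\ref{prop:forget} and Theorem~\ref{thm:main} to the monoid of stochastic matrices, where $Z$ consists of the matrices with identical rows. For (2), add a rejecting sink that is entered with probability $1-\theta$ in each step, and use (1).

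In (3), convergence is necessary by Theorem~\ref{thm:main} and Lemma~\ref{lem:compact}(2). Conversely, take $S=\widehat K\subseteq\A_L$ from Lemma~\ref{lem:syn}, and let $c\in S$ be the image of $a$. The forms $\sigma$ and $z\mapsto L(c^jz)$ separate the points of the finite-dimensional space $\A_L$. So $c^n$ converges to some $e\in S$. Since $ce=e$ and $c$ generates $\A_L$, we have $e\in Z$. By Lemma~\ref{lem:cone}, $c^m\in\frac12e+\frac12S$ for large $m$, and Proposition~\ref{prop:forget} applies.
\end{proof}

\section{Limitations of Syntactic Convex Monoids}\label{sec:limits}

For PFA-computable $L$, the closure $\overline{\Syn(L)}$ in $\A_L$ is a compact convex monoid by Lemma~\ref{lem:syn}. It is aperiodic whenever $L$ is first-order definable. The next result shows that the converse fails. Hence ``polytope monoid'' cannot be weakened to ``compact convex monoid'' in Theorem~\ref{thm:main}(3).

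\begin{theorem}\label{thm:undec}
The problem whether a PFA with rational entries computes a first-order definable language is semi-decidable, but undecidable. It remains undecidable for PFAs whose language $L$ is promised to have an aperiodic monoid $\overline{\Syn(L)}$.
\end{theorem}

\begin{proof}[Proof sketch]
An instance of the infinite Post correspondence problem gives a map $F\ge0$ on words that tends to $0$ exactly along the solutions. We build a PFA that plays rounds, each of which it wins with probability $\frac12\prod_i\frac12$ and loses with probability $\frac12\prod_i\frac12(1+F(u_i))$. After a win it may flip a bit. The chance of winning first never exceeds $\frac12$, which makes $\overline{\Syn(L)}$ aperiodic. If the instance has no solution, winning and losing can be coupled so that $L$ becomes first-order definable. If $L$ is first-order definable, the vertices of an aperiodic polytope give a finite nonnegative factorization of $F$, and then a solvable instance has an ultimately periodic solution. These two implications suffice. The full proof is in Appendix~\ref{app:proofs}.
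\end{proof}

Lenke et al.~\cite[Sec.~3.5]{lmuw25} ask whether the syntactic convex monoid of every PFA-computable language has a finite presentation. The answer is negative even for first-order definable languages.

\begin{theorem}\label{thm:fp}
Put $\psi(n)=\frac12(2^{-n}+4^{-n})$. Let $L\colon\{a,b\}^*\to[0,1]$ send $a^mba^n$ to $\psi(m)\psi(n)$ and all other words to $0$. Then $L$ is first-order definable, hence PFA-computable, and the convex monoid $\Syn(L)$ is not finitely presentable.
\end{theorem}

\begin{proof}
Toss two fair coins at each position. Require that there is exactly one $b$ and that the first coin of each $a$ shows $1$. If the first coin of $b$ shows $1$, require also that all second coins to its left show $1$. If the second coin of $b$ shows $1$, require the same to its right. This defines $L$.

We claim that each of the words $a^l$, $a^lb$ and $ba^l$ is alone in its $\approx_L$-class in $\D\Sigma^*$. Suppose that $d\approx_La^l$. Draw $w$ from $d$, and put $X=2^{-m}$ if $w=a^m$ and $X=0$ if $w\notin a^*$. Then $L(wa^jb)=\frac12(2^{-j}X+4^{-j}X^2)$ for all $j$. Hence $\E X=2^{-l}$ and $\E X^2=4^{-l}$. So $X$ has variance $0$, and $d=a^l$.

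Suppose next that $d\approx_La^lb$. Now put $(X,Y)=(2^{-m},2^{-n})$ if $w=a^mba^n$, and $(X,Y)=(0,0)$ if $w\notin a^*ba^*$. Then
\[ L(a^iwa^j)=\tfrac14(2^{-i}X+4^{-i}X^2)(2^{-j}Y+4^{-j}Y^2)\qquad\text{for all }i,j. \]
Hence $\E[XY]=\E[XY^2]=2^{-l}$ and $\E[X^2Y^2]=4^{-l}$. So $XY=2^{-l}$ almost surely, and then $\E Y=1$. Since $Y\le1$, this forces $d=a^lb$. The case of $ba^l$ is symmetric.

If $\Syn(L)$ were finitely presentable, the congruence $\approx_L$ on the free convex monoid $\D\Sigma^*$ would be generated by a finite set $\mathcal R$ of pairs. Let $n\ge1$ exceed the length of every word occurring in $\mathcal R$, and let $T\subseteq\D\Sigma^*$ be the set of factors of $ba^nb$. If a product or a proper convex combination of two distributions lies in $T$, then both lie in $T$. Therefore, collapsing $\D\Sigma^*\setminus T$ to a point is a congruence of convex monoids. It contains $\mathcal R$, since the claim covers all proper factors of $ba^nb$. But it separates $ba^nb$ from $bb$, although $ba^nb\approx_Lbb$. This is a contradiction.
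\end{proof}

\section{Conclusions and Future Work}

We have shown that the subgroups of a polytope monoid determine which groups a finite monoid needs in order to simulate it on random input. This characterizes the first-order definable probabilistic languages in terms of their syntactic convex monoids, and it extends the Krohn--Rhodes theorem to polytope monoids. The characterization is not effective, and Theorem~\ref{thm:undec} shows that this cannot be helped.

Several questions remain. Corollary~\ref{cor:examples} settles definability over one letter, and it would be useful to find larger decidable classes, such as PFAs of restricted ambiguity. Our proof of the sampling theorem uses compactness, and we have not bounded the size of the resulting monoid or sentence.

The languages constructed for Theorem~\ref{thm:undec} are uniform limits of first-order definable ones. We do not know whether aperiodicity of $\overline{\Syn(L)}$ characterizes such limits among the PFA-computable languages.

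Finally, the two modes of recognition in~\cite{lmuw25} exist for other effects as well, for instance for automata that combine nondeterminism and probability. It is natural to ask for which of these effects they can be translated into each other without creating groups.

\appendix
\section{Omitted Proofs and Details}\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:blocks}}

Let $\Phi$ and $\Psi$ factorize through morphisms $\alpha\colon\Sigma^*\to M$ and $\beta\colon\Gamma^*\to N$ with $M,N\in\barH$. The \emph{record} of a nonempty word $w$ consists of its first and its last letter, together with
\[ \alpha(w)\quad\text{if }k=1,\qquad\big(\alpha(u_1),\ \beta(\Phi(u_2)\cdots\Phi(u_{k-1})),\ \alpha(u_k)\big)\quad\text{if }k\ge2. \]
The empty word has a record of its own. The records of $v$ and $w$ determine that of $vw$: the boundary letters tell us whether there is a cut between $v$ and $w$, and $\alpha(u)$ determines $\Phi(u)$. So the records form a finite monoid, through which the maps in (1) and (2) factorize. The records with $k\ge2$ form an ideal.

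Let $G$ be a nontrivial subgroup of this monoid, with identity $e$. Its elements are records of nonempty words. Since $x=exe$ for $x\in G$, they all have the same first and last letter. If $e$ has $k=1$, then so do all elements of $G$, and $\alpha$ embeds $G$ into $M$. Otherwise, the elements of $G$ are triples $(l,n,r)$ with fixed $l$ and $r$, and they multiply as
\[ (l,n,r)(l,n',r)=(l,ntn',r) \]
for a fixed $t\in N$. Thus $(l,n,r)\mapsto nt$ is a semigroup morphism $G\to N$. It is injective because $n=ntn_e$, where $n_e$ is the middle entry of $e$. In both cases $G\in\bH$.

For (3), use the cut relation $\Sigma\times\Sigma$, and apply (2) to the last-letter map in place of $\Phi$ and to $\alpha$ in place of $\Psi$. This shows that the $\alpha$-value of $w$ without its first and last letter is regular. Together with the data in (1), it determines $\alpha(w')$. \qed

\subsection*{Proof of Lemma~\ref{lem:compact}}

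We use two facts about a nonempty compact Hausdorff semigroup $S$~\cite{numakura52}. The cluster points of the powers of an element form a group, and there is an idempotent $e$ such that $eSe$ is a group.

\smallskip\noindent(1) A subgroup with identity $e$ acts on the polytope $Ke$ by right multiplication. The action is by affine bijections, and it is faithful because $e\in Ke$. So the subgroup permutes the vertices of $Ke$ faithfully.

\smallskip\noindent(2) Let $e$ be the identity of the group of cluster points of $(c^n)$. It commutes with $c$, and $g=ce$ belongs to that group, which is finite by (1). The bounded sequence $(c-g)^n=c^n(1-e)$ has $0$ as its only cluster point. So multiplication by $c-g$ on $\A_K$ has spectral radius less than $1$, and the convergence is exponential. If $K$ is aperiodic, then $g=e$ and $c^n=g^n+(c-g)^n\to e$. Conversely, the powers of a group element of order at least $2$ do not converge.

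\smallskip\noindent(3) The preimage $S'$ of a finite subgroup $G$ is a compact semigroup. Choose an idempotent $e$ such that $eS'e$ is a group. Since $e$ is sent to the identity of $G$, this group is mapped onto $G$.

\smallskip\noindent(4) Let $G$ be a subgroup of $\D N$ with identity $e$. The polytope $(\D N)e$ consists of the stationary distributions of the Markov chain $m\mapsto me$ on $N$. Its vertices $\pi_1,\dots,\pi_r$ are supported on the recurrent classes and thus have disjoint supports. As in (1), the group $G$ permutes them faithfully. If $m\in\supp g$ for some $g\in G$, then $(\supp\pi_i)m\subseteq\supp(\pi_ig)$ for all $i$. So $m$ determines the permutation, and hence $g$. The assignment $m\mapsto g$ is therefore a morphism from the subsemigroup $\bigcup_{g\in G}\supp g$ of $N$ onto $G$. Now apply (3). \qed

\subsection*{Proof of Lemma~\ref{lem:closure}}

A regular map is samplable with a one-element space $\Omega$.

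\smallskip\noindent(1) Use Remark~\ref{rem:samplable}. A morphism $\Delta^*\to\D N$ extends to an affine monoid morphism $\D\Delta^*\to\D N$, which we precompose with $\kappa$.

\smallskip\noindent(2) Let $\Phi_i$ sample $F_i$ using $\Omega_i$. Over $\Omega=\prod_i\Omega_i$, the map $\theta_\Theta(\Phi_1,\dots,\Phi_n)$ is regular, since $\barH$ is closed under finite products. For a fixed input the values of the $\Phi_i$ are independent, so expectation commutes with $\theta_{\Theta(w)}$.

\smallskip\noindent(3) Apply Lemma~\ref{lem:blocks} to a map $\Phi$ that samples $F$, letting the cut relation ignore the $\Omega$-components.

\smallskip\noindent(4) Let $\Phi$ sample $F$ using $\Omega$, with finite image $\Gamma$ inside the good set. Let $\Psi$ sample $\ev{-}\colon\Gamma^*\to K$ using $\Omega'$. Label the input by $\Omega\times\Omega'$. Send each labelled block to the letter of $\Gamma\times\Omega'$ that consists of its $\Phi$-value and the $\Omega'$-label of its last position. Then apply $\Psi$ to the letters obtained from the inner blocks. The resulting map is regular by Lemma~\ref{lem:blocks}. Averaging over the $\Omega'$-labels yields the product of the $\Phi$-values of the inner blocks. These values are independent, so averaging over the $\Omega$-labels yields $F(u_2)\cdots F(u_{k-1})$. \qed

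\subsection*{Proof of Theorem~\ref{thm:undec}}

\subparagraph{Semi-decidability.}
Two PFAs with $n_1$ and $n_2$ states are equivalent iff they agree on all words of length less than $n_1+n_2$~\cite{paz71}. The right-hand side of~\eqref{eq:rec} is computed by a PFA with state set $N$. So for a fixed finite monoid $N$, the existence of $h$ and $p$ satisfying~\eqref{eq:rec} is expressed by a sentence in the decidable theory of the real field. By Theorem~\ref{thm:main}, it suffices to try all finite aperiodic monoids $N$.

\subparagraph{The correspondence problem.}
An instance of the infinite Post correspondence problem consists of two non-erasing morphisms $\alpha,\beta\colon\Gamma^*\to\{0,1\}^*$. A \emph{solution} is an infinite word $\xi$ with $\alpha(\xi)=\beta(\xi)$. It is undecidable whether a solution exists~\cite{ruohonen85}. By K\H onig's lemma, there is no solution iff
\begin{equation}\label{eq:koenig}
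\text{for some $T$ and all $u\in\Gamma^T$, neither of $\alpha(u)$ and $\beta(u)$ is a prefix of the other.}
\end{equation}
For a finite or infinite word $u$, let $X(u)$ and $Y(u)$ be the numbers with ternary expansions $0.\alpha(u)$ and $0.\beta(u)$. Put
\[ F=(X-Y)^2,\qquad G=\tfrac12(1+F). \]
An infinite word $\xi$ is a solution iff $F(\xi)=0$, and $F(\xi)$ is the limit of $F$ on the prefixes of $\xi$.

At each occurrence of a letter $a$, draw ``yes'' with probability $X(a)$, ``pass'' with probability $3^{-|\alpha(a)|}$, and ``no'' otherwise. Then $X(u)$ is the probability that some ``yes'' is preceded only by passes. So $X$ is samplable for trivial $\bH$, and it is computed by a three-state PFA. The same holds for $Y$. We obtain $G$ by substituting $(X,Y,X,Y)$ into
\[ (x,y,x',y')\mapsto\tfrac12\big(1+(x-y)(x'-y')\big), \]
which maps $[0,1]^4$ to $[0,1]$ and is affine in each argument. Hence $G$ is first-order definable, by Lemma~\ref{lem:closure}(2) and Theorem~\ref{thm:main}. A product of four three-state automata gives a rational PFA $\mathcal B$ for $G$, with state set $Q$, a single initial state $q_0$ and output vector $o_{\mathcal B}$.

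If~\eqref{eq:koenig} holds, then $F$ is first-order definable as well. Indeed, for $u\in\Gamma^T$ put
\[ d_u(x,y)=\big(X(u)+3^{-|\alpha(u)|}x\big)-\big(Y(u)+3^{-|\beta(u)|}y\big)\qquad(x,y\in[0,1]). \]
The two brackets range over subintervals of $[0,1]$ with disjoint interiors. So $d_u(x,y)\,d_u(x',y')$ takes values in $[0,1]$, and it is affine in each argument. Since $F(uv)=d_u(X(v),Y(v))^2$, the claim follows from Lemma~\ref{lem:closure}(2,3), distinguishing cases by the first $T$ letters.

\subparagraph{The automaton.}
Let $\Sigma=\Gamma\cup\{\#,\$,\flip\}$. Our PFA has a sink $\lost$. Each of its other states consists of a bit and an element of $Q\cup\{\play,\idle,\won\}$. Put $\iota=\frac12\play+\frac12q_0$, and write $\iota_0,\iota_1$ for its copies with bit $0$ and $1$. The transitions are as follows; the bit changes only where indicated.
\begin{center}
\begin{tabular}{@{}lllll@{}}
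\toprule
 & $a\in\Gamma$ & $\#$ & $\$$ & $\flip$\\
\midrule
$\play$ & $\play$ & $\frac12\play+\frac12\idle$ & $\won$ & $\lost$\\
$q\in Q$ & as in $\mathcal B$ & $o_{\mathcal B}(q)\,q_0+(1-o_{\mathcal B}(q))\,\idle$ & $\lost$ & $\lost$\\
$\idle$ & $\idle$ & $\idle$ & $\iota$ & $\lost$\\
$\won$ & $\won$ & $\won$ & $\won$ & $\iota$, bit flipped\\
\bottomrule
\end{tabular}
\end{center}
The initial distribution is $\iota_0$. The output $o$ is $1$ on the states with bit $0$, and it is $0$ elsewhere. Let $L$ be the language of this PFA. For a word $w$ without $\flip$, let $W(w)$ be the probability of moving from $\iota$ to $\won$, and let $S(w)$ be the probability of avoiding $\lost$. For words $w_1,\dots,w_n,w'$ without $\flip$ we have
\begin{equation}\label{eq:L}
L(w_1\flip\cdots w_n\flip\,w')=\begin{cases}W(w_1)\cdots W(w_n)\cdot S(w')&\text{if $n$ is even,}\\0&\text{otherwise.}\end{cases}
\end{equation}

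A word without $\flip$ is a sequence of \emph{rounds} $v_1\#\cdots v_j\#v_{j+1}\$$ with $v_i\in\Gamma^*$, followed by a remainder without $\$$ that does not affect $W$ or $S$. Starting from $\iota$, a round leads to $\won$ with probability $\frac12\cdot2^{-j}$, to $\lost$ with probability $\frac12G(v_1)\cdots G(v_j)$, and back to $\iota$ otherwise. Since $G\ge\frac12$, we get $W\le\frac12$.

This process has the following first-order description. Toss a fair coin at each $\#$ and each $\$$. For each factor $v_i\#$, take a first-order event $E_i$ of probability $G(v_i)$ that depends only on the labels of this factor. Call a round \emph{perfect} if all its $\#$-coins show $1$. It is \emph{won} if it is perfect and its $\$$-coin shows $1$. It is \emph{lost} if all its events $E_i$ occur and its $\$$-coin shows $0$. The first round that is won or lost decides the outcome. Thus $W$ and $S$ are first-order definable.

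\subparagraph{Claim 1: $\overline{\Syn(L)}$ is aperiodic.}
Let $L_j$ agree with $L$ on words with at most $j$ letters $\flip$, and let it be $0$ elsewhere. Sentences relativized to disjoint factors define independent events, so $L_j$ is first-order definable by~\eqref{eq:L}. Moreover $|L-L_j|\le2^{-j}$. By Theorem~\ref{thm:main}, an aperiodic polytope monoid recognizes $L_j$, say via $h_j$ and $p_j$. We extend $h_j$ affinely to $\D\Sigma^*$.

Let $z\in\overline{\Syn(L)}$ be the limit of the images of $d_1,d_2,\ldots\in\D\Sigma^*$, and let $z_j$ be a cluster point of the sequence $(h_j(d_i))_i$. For all words $x,y$ and all $n$,
\[ \big|L(xz^ny)-p_j\big(h_j(x)\,z_j^n\,h_j(y)\big)\big|\le2^{-j}. \]
The powers of $z_j$ converge, and $j$ is arbitrary. Hence $L(xz^ny)$ converges for all $x,y$, and so $(z^n)$ converges in $\A_L$. If $z$ lies in a subgroup, it has finite order by Lemmas~\ref{lem:syn} and~\ref{lem:compact}(1), so it is the identity of that subgroup.

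\subparagraph{Claim 2: If there is no solution, then $L$ is first-order definable.}
Now $F$ is first-order definable. So we may choose $E_i$ to be the event that the coin at the end of $v_i\#$ shows $1$ or that an independent first-order event of probability $F(v_i)$ occurs. With this choice, every perfect round is won or lost according to its $\$$-coin, and no other round is won. Hence $W=\frac12W'$, where $W'$ is the probability that some round is perfect and no round before the first perfect one is lost. This is a first-order event. By~\eqref{eq:L},
\[ L(w_1\flip\cdots w_n\flip\,w')=L_{1/2}(a^n)\cdot W'(w_1)\cdots W'(w_n)\cdot S(w'), \]
with $L_{1/2}$ from Example~\ref{ex:even}. Therefore $L$ is defined by the following sentence: fresh fair coins at the letters $\flip$ spell a word in $(01)^*$, the event for $W'$ occurs in every $w_i$, and the event for $S$ occurs in $w'$.

\subparagraph{Claim 3: If $L$ is first-order definable and there is a solution, then there is an ultimately periodic one.}
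By Theorem~\ref{thm:main}, an aperiodic polytope monoid $K_0$ recognizes $L$, say via $h$ and $p$. Consider the pairs $(z,z')$ in the affine hull of $\{(M_w,h(w))\mid w\in\Sigma^*\}$ such that $z$ is stochastic and $z'\in K_0$. They form a polytope monoid and satisfy $\iota_0zo=p(z')$. Let $K$ be its first projection. This is a polytope monoid of stochastic matrices containing all $M_w$, and
\begin{equation}\label{eq:converges}
\text{the sequence $\iota_0z^no$ converges for every $z\in K$.}
\end{equation}
Every $z\in K$ commutes with the permutation of states that flips the bit, because all $M_w$ do.

From now on, states are understood to carry the bit $0$. Let $K'$ be the polytope submonoid of all $z\in K$ that fix the state $\won$. It contains $M_a$ for all $a\ne\flip$. Let $P$ be the polytope of those distributions in $\iota_0K'$ that are supported on $Q\cup\{\play,\idle\}$. Let $P_0\subseteq P$ be the polytope of those supported on $\{q_0,\play,\idle\}$. Then $\iota_0\in P_0$, $PM_\#\subseteq P_0$, and $PM_u\subseteq P$ for $u\in\Gamma^*$.

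No $\pi\in P_0$ has $\pi(\play)>0$ and $\pi(q_0)=0$. Otherwise, write $\pi=\iota_0z$ with $z\in K'$ and put $y=zM_\$$. This matrix fixes $\won$, and
\[ \iota_0y=\pi(\play)\cdot\won+(1-\pi(\play))\cdot\iota_0. \]
So a cluster point $e\in K$ of $(y^n)$ satisfies $\iota_0e=\won$. Then $eM_\flip\in K$ sends $\iota_0$ to $\iota_1$, and by symmetry it sends $\iota_1$ to $\iota_0$. This contradicts~\eqref{eq:converges}.

Consequently, the ratio $\pi(\play)/\pi(q_0)$ is finite at all vertices of $P_0$ with $\pi(\play)>0$. Such vertices exist since $\iota_0\in P_0$. Let $t$ be the largest of these ratios, attained at $\pi^*$. The linear form $\ell(\pi)=t\,\pi(q_0)-\pi(\play)$ is nonnegative on $P_0$, and for $u\in\Gamma^*$ we have
\[ \ell(\pi^*M_{u\#})=t\,\pi^*(q_0)\,G(u)-\tfrac12\pi^*(\play)=\tfrac12\pi^*(\play)\,F(u). \]
For each $u\in\Gamma^*$, write $\pi^*M_u=\sum_i\lambda_i(u)\pi_i$ as a convex combination of the vertices $\pi_1,\dots,\pi_r$ of $P$. Put $\mu_i(v)=2\ell(\pi_iM_{v\#})/\pi^*(\play)$. These numbers are nonnegative and bounded, and
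\[ F(uv)=\sum_{i=1}^r\lambda_i(u)\mu_i(v)\qquad\text{for all }u,v\in\Gamma^*. \]
For an infinite word $\zeta$, choose a sequence of longer and longer prefixes along which all $\mu_i$ converge, and call the limits $\mu_i(\zeta)$. Then $F(u\zeta)=\sum_i\lambda_i(u)\mu_i(\zeta)$ for all $u$. Whether $u\zeta$ is a solution therefore depends only on $\zeta$ and on the set $J(u)=\{i\mid\lambda_i(u)>0\}$.

By the pigeonhole principle, any solution can be written as $uv\xi$ with $v\ne\varepsilon$ and $J(u)=J(uv)$. Whenever $u\zeta$ is a solution, so is $uv\zeta$. Thus $uv^n\xi$ is a solution for all $n\ge1$, and hence so is the limit $uvvv\cdots$.

\subparagraph{Conclusion.}
Suppose that first-order definability were decidable under the promise. By Claim~1, we could decide it for the language $L$ constructed from a given instance. If $L$ is not first-order definable, the instance has a solution by Claim~2. If it is, then by Claim~3 either~\eqref{eq:koenig} holds or there is an ultimately periodic solution. Both alternatives are semi-decidable, so we can search for them in parallel. This would decide the infinite Post correspondence problem, a contradiction. \qed

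\end{document}
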